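# Friedman's theorem by extrapolation from smaller graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that, for every $d\ge3$, the nontrivial eigenvalues of a uniformly random $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value with high probability. We apply the trace method to a fixed polynomial of the adjacency matrix and compute only the first two terms in $1/n$. The remainder is controlled by the trivial bound on a fixed number of much smaller random graphs. Two supplements recover Bordenave's rate and his theorem on random lifts.

## 1. Introduction

Fix $d\ge3$, and put $q=d-1$ and $\rho=2\sqrt q$. For a $d$-regular multigraph with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, let $\mu=\max(\lambda_2,|\lambda_n|)$.

**Theorem 1 (Friedman).** *Let $G$ be uniform among the simple $d$-regular graphs on $\{1,\dots,n\}$. For every $\varepsilon>0$, as $n\to\infty$ with $nd$ even,*
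$$\mathbb P(\mu\ge\rho+\varepsilon)\le n^{-1+o(1)}.$$

### Previous proofs

Alon [1] conjectured that this probability tends to zero, and Friedman [11] proved it. Bordenave [4] gave a shorter proof, with a rate and an extension to random lifts. Both proofs remove rare dense subgraphs ("tangles") and then count long walks. Bordenave and Collins [5] extended Bordenave's method to prove strong convergence of random permutations. Huang and Yau [16] gave a Green function proof, and Huang, McKenzie and Yau [15] obtained the optimal rate and edge universality.

The simplest proof I know of is the *polynomial method* of Chen, Garza-Vargas, Tropp and van Handel [8]. See [20] for a survey and [6] for a recent use of the same scheme. It needs no tangle removal. Its key idea is that an expected normalized trace is a regular function of $1/n$ which is trivially bounded for every $n$. The proof below also rests on that idea.

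### What is new

The theorems in this paper are known; the contribution is the proof. The new observation is that **a single test polynomial of degree $O(\log n)$ suffices, and for it an expansion in $1/n$ of fixed order suffices.** This removes the analytic machinery of [8].

| Task | In [8] | Here |
|---|---|---|
| Bound the terms beyond $1/n$ | The Markov brothers' inequality and its discrete corollary, for polynomials of growing degree | A polynomial of fixed degree is determined by finitely many values |
| Detect outliers | Extend the expansion to smooth functions by Chebyshev series and Fourier estimates | Take a power of one fixed polynomial |
| Bound the $1/n$ term | Extend it to a distribution, bound its support by its moments, and estimate these in the free group | A geometric series and Cauchy–Schwarz |
| Reach the uniform model | Contiguity with the permutation model, with a variant needed for odd $d$ | Work directly in the configuration model, for all $d$ |

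There is a small quantitative cost: in the permutation model, [8] gives $O(1/n)$ where we get $n^{-1+o(1)}$.

Section 2 is the whole proof of Theorem 1. It uses Cauchy's estimate, the Weierstrass approximation theorem, the spectral theorem, and the classical fact that the configuration model is simple with probability bounded below. Sections 3 and 4 prove the other two results of [4] and are not needed for Theorem 1.

## 2. Proof of Theorem 1

In the *configuration model* $G_n$, each of $n$ vertices carries $d$ half-edges, and the $nd$ half-edges are paired uniformly at random. Conditioned on being simple, $G_n$ is a uniform simple $d$-regular graph, and $\mathbb P(G_n\text{ is simple})\to e^{-(d^2-1)/4}>0$ [3]. It therefore suffices to prove the bound for $G_n$.

The adjacency matrix $A$ of $G_n$ has $A_{uv}$ equal to the number of half-edges at $u$ paired with half-edges at $v$. Its spectrum lies in $[-d,d]$. A walk leaves a vertex through a half-edge and arrives through its partner. It is *non-backtracking* if it never leaves through the half-edge by which it has just arrived.

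Let $f_k(n)$ be the probability, over both the graph and the walk, that a uniformly random non-backtracking walk of length $k$ from vertex $1$ ends at vertex $1$. In particular $f_0=1$.

### 2.1 Extrapolation

**Lemma 1.** *Fix $C>0$ and $0<\delta<1/2$, and let $n$ be large. Suppose that $F$ is analytic with $|F|\le n^C$ on the complex disc $|x|\le n^{-\delta}$, and that $|F(1/m)|\le1$ for all even integers $m\ge n^\delta$. Then*
$$F(1/n)=F(0)+F'(0)/n+O(n^{4\delta-2}),$$
*with an implied constant depending only on $C$ and $\delta$.*

*Proof.* Fix an integer $r\ge(C+3)/\delta$, and let $P$ be the Taylor polynomial of $F$ at $0$ of degree $r-1$. By Cauchy's estimate, the $j$th Taylor coefficient of $F$ has modulus at most $n^{C+\delta j}$. Hence
$$|F(x)-P(x)|\le\sum_{j\ge r}n^{C-\delta j}\le n^{-2}\qquad\text{for }|x|\le n^{-2\delta}.\tag{1}$$

Let $m$ be the least even integer with $m\ge n^{2\delta}$, and put $Q(t)=P(t/m)$. By (1) and the hypothesis at $m,2m,\dots,rm$, we have $|Q(t)|\le2$ at the $r$ fixed points $t=1,\frac12,\dots,\frac1r$.

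By Lagrange interpolation, the coefficients of $Q$ are fixed linear combinations of these $r$ values. They are therefore $O(1)$. Since $m\le n$,
$$P(1/n)=Q(m/n)=F(0)+F'(0)/n+O(m^2/n^2).$$
Apply (1) at $x=1/n$. ∎

### 2.2 The return probability

**Lemma 2.** *For each $k\ge1$ there is a function $\Phi_k$, analytic with $|\Phi_k|\le3^k$ on the disc $|x|\le1/(2k)$, such that $f_k(n)=\Phi_k(1/n)$ whenever $n\ge2k$ and $nd$ is even. Moreover,*
$$\Phi_k(0)=0,\qquad|\Phi_k'(0)-1|\le k^2q^{-k/2}.$$

*Proof.* Put $x=1/n$. Following Broder and Shamir [7], reveal the pairing as the walk proceeds.

At each step the walk chooses an exit half-edge uniformly, from $d$ choices at the first step and $q$ choices afterwards. If the partner of the exit is known, the walk moves there.

Otherwise, suppose that $v\le k$ vertices have been visited and $t\le k-1$ edges revealed. Apart from the exit, the visited vertices have $s=dv-2t-1\le dk$ unpaired half-edges. Each of them is the partner with probability
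$$\alpha=\frac1{dn-2t-1}=\frac{x}{d-(2t+1)x}.$$
Call these $s$ outcomes *collisions*. With the remaining probability $1-s\alpha$, the walk enters a new vertex. By symmetry we count this as one outcome, naming the new vertex $v+1$ and taking the arrival half-edge to be its first.

This describes a finite tree of histories that does not depend on $n$. The weight of a history is the product of its transition probabilities, a rational function of $x$. Let $\Phi_k(x)$ be the total weight of the *closed* histories, those ending at vertex $1$. Then $f_k(n)=\Phi_k(1/n)$.

For complex $|x|\le1/(2k)$ we have $|\alpha|\le1/(2kq)\le1/(dk)$. So at each step the moduli of the transition weights sum to at most $1+2s|\alpha|\le3$. This proves analyticity and $|\Phi_k|\le3^k$.

A history with $c$ collisions has weight $O(x^c)$ as $x\to0$. Without a collision, the walk enters a new vertex at every step and is not closed. Hence $\Phi_k(0)=0$, and only closed histories with exactly one collision contribute to $\Phi_k'(0)$.

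In such a history the walk follows a path until the collision closes a cycle of length $\ell\ge1$, joined to vertex $1$ by a stem of length $a\ge0$. After that it reveals no further edge, since it could not come back from a new vertex without a second collision. So it goes around the cycle $j\ge1$ times in all and then returns along the stem. Thus $k=2a+j\ell$.

Given $(a,\ell,j)$, the first $a+\ell$ exits are arbitrary and the remaining $k-a-\ell$ are prescribed. The collision has $q$ possible target half-edges if $a=0$, and $q-1$ if $a>0$. Each has weight $x/d+O(x^2)$. Therefore
$$\Phi_k'(0)=\frac1d\sum_{\substack{a\ge0,\ \ell,j\ge1\\2a+j\ell=k}}(q-\mathbf 1_{a>0})\,q^{-(k-a-\ell)}.$$
With $J=\lfloor(k-1)/2\rfloor$, the terms with $j=1$ contribute
$$\frac1d\Big(q+(q-1)\sum_{a=1}^Jq^{-a}\Big)=1-\frac{q^{-J}}d\ \in\ [1-q^{-k/2},\,1].$$
There are at most $k^2$ terms with $j\ge2$. Each has $a+\ell\le k/2$, so it contributes between $0$ and $q^{-k/2}$. ∎

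### 2.3 From polynomials to walks

The next lemma is the standard passage to the universal cover.

**Lemma 3.** *Let $h$ be a real polynomial of degree at most $K$, and let $\eta=\max_{[-\rho,\rho]}|h|$. There are numbers $b_0,\dots,b_K$, depending only on $h$ and $d$, such that for every $n$ with $nd$ even,*
$$\frac1n\mathbb E\operatorname{tr}h(A)=\sum_{k=0}^Kb_kf_k(n),\qquad\sum_{k=0}^Kb_k=h(d),\qquad|b_k|\le2q^{k/2}\eta.$$

*Proof.* The non-backtracking walks from vertex $1$, each joined to its one-step extensions, form a $d$-regular tree $T$ rooted at the empty walk $o$. Let $A_T$ be its adjacency operator and $S_k$ the sphere of radius $k$ about $o$. The function $\varphi=h(A_T)\delta_o$ is constant on each $S_k$ and vanishes on $S_k$ for $k>K$. Put $b_k=\sum_{w\in S_k}\varphi(w)$.

Walks from $1$ in $G_n$ correspond bijectively to walks from $o$ in $T$. So for monomials $h$, and hence for all $h$,
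$$h(A)_{11}=\sum_{w\in T:\ w\text{ ends at }1}\varphi(w),\qquad h(d)=\sum_{w\in T}\varphi(w).$$
The expected fraction of $S_k$ that ends at $1$ is $f_k(n)$, and $\mathbb E\operatorname{tr}h(A)=n\,\mathbb E\,h(A)_{11}$ by symmetry. This gives both identities.

Next we check Kesten's bound $\|A_T\|\le\rho$ [17]. For real $\psi\in\ell^2(T)$, sum the inequality
$$2|\psi(u)\psi(w)|\le q^{-1/2}\psi(u)^2+q^{1/2}\psi(w)^2$$
over all pairs with $w$ a child of $u$. The root receives coefficient $d/\sqrt q\le\rho$, and every other vertex receives $\rho$. So $|\langle\psi,A_T\psi\rangle|\le\rho\|\psi\|_2^2$.

The spectral theorem now gives $\|\varphi\|_2\le\eta$. By Cauchy–Schwarz, $|b_k|\le|S_k|^{1/2}\eta\le2q^{k/2}\eta$. ∎

### 2.4 Conclusion

Let $h$ be a polynomial of degree at most $K$, where $K\ge1$, with $0\le h\le1$ on $[-d,d]$. With $\eta$ and $b_k$ as in Lemma 3, and with $\Phi_0=1$, define
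$$F(x)=\sum_{k=0}^Kb_k\,(\Phi_k(x)-x).$$
Since $\sum b_k=h(d)$, subtracting $x$ removes the contribution of $\lambda_1=d$. Lemmas 2 and 3 give three facts.

* **(a)** If $m\ge2K$ and $md$ is even, then $F(1/m)=\frac1m\mathbb E\sum_{i=2}^mh(\lambda_i(G_m))\in[0,1]$.
* **(b)** On the disc $|x|\le1/(2K)$, $F$ is analytic and $|F|\le\sum_{k=0}^K4(3\sqrt q)^k\le d^{4K}$.
* **(c)** $|F(0)|=|b_0|\le2\eta$, and $|F'(0)|\le|b_0|+\sum_{k=1}^K|b_k|\,k^2q^{-k/2}\le4K^3\eta$.

We may assume $\rho+\varepsilon\le d$. Fix $0<\delta<1/5$. By the Weierstrass theorem there is a polynomial $g$, independent of $n$, with $0\le g\le1$ on $[-d,d]$ and
$$g(y)\le e^{-2}\quad\text{for }|y|\le\rho,\qquad g(y)\ge e^{-\delta}\quad\text{for }\rho+\varepsilon\le|y|\le d.$$

Take $h=g^{\lceil\log n\rceil}$. Then $K=O(\log n)$ and $\eta\le n^{-2}$, while $h(y)\ge(en)^{-\delta}$ for $\rho+\varepsilon\le|y|\le d$.

By (a) and (b), Lemma 1 applies to $F$ for large $n$, with $C$ independent of $n$. Using (a), then Lemma 1, then (c), we get
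$$(en)^{-\delta}\,\mathbb P(\mu\ge\rho+\varepsilon)\le nF(1/n)=nF(0)+F'(0)+O(n^{4\delta-1})=O(n^{4\delta-1}).$$
So the probability is $O(n^{5\delta-1})$. As $\delta$ is arbitrarily small, Theorem 1 follows. ∎

## 3. Supplement: a rate

If $\varepsilon$ shrinks with $n$, the order of the expansion must grow. Here, and only here, we replace Lemma 1 by A. Markov's classical inequality, used as in [8]. It states that a real polynomial $P$ of degree at most $r$ satisfies $\|P'\|_I\le2r^2|I|^{-1}\|P\|_I$ in the supremum norm on a compact interval $I$.

**Theorem 2.** *In the setting of Theorem 1, for all $n>d$ with $nd$ even and all $\varepsilon>0$,*
$$\mathbb P(\mu\ge\rho+\varepsilon)\le C_d\,\frac{(\log n)^8}{\varepsilon^{16}\,n}.$$

This implies the quantitative statement of [4]: for each $a\in(0,1)$ there is $c$ such that $\varepsilon=c(\log\log n/\log n)^2$ gives probability at most $n^{-a}$. The finitely many small values of $n$ are covered by increasing $c$.

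*Proof.* Again work with $G_n$ and assume $\rho+\varepsilon\le d$. Implied constants depend only on $d$. Put $L=\lceil d^4(\rho\varepsilon)^{-2}\log n\rceil$ and, for $|y|\le d$,
$$h(y)=\mathbb P\big(\mathrm{Bin}(L,y^2/d^2)\ge L(\rho^2+\rho\varepsilon)/d^2\big).$$
This is a polynomial of degree at most $K=2L$ with values in $[0,1]$ on $[-d,d]$.

By Hoeffding's inequality [14], each tail of $\mathrm{Bin}(L,p)$ at distance $Lt$ from the mean has probability at most $e^{-2Lt^2}$. Taking $t=\rho\varepsilon/d^2$ gives $\eta\le n^{-2}$, and $h(y)\ge1/2$ for $\rho+\varepsilon\le|y|\le d$.

Define $F$ as in §2.4. Let $P$ be its Taylor polynomial of degree
$$r=\lceil4K\log_2d+2\log_2n\rceil=O(\varepsilon^{-2}\log n).$$
By (b) and Cauchy's estimate, $|F-P|\le d^{4K}2^{-r}\le n^{-2}$ on $[0,1/(4K)]$. This interval contains $I=[0,1/(4r^2)]$. We may assume $1/n\in I$, since otherwise the claimed bound exceeds $1$ for large $C_d$.

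Every point of $I$ is within $|I|^2$ of a point $1/m\in I$ with $m$ even, and $|P|\le2$ at such points by (a). Markov's inequality gives
$$\|P\|_I\le2+|I|^2\cdot8r^4\|P\|_I=2+\tfrac12\|P\|_I.$$
So $\|P\|_I\le4$, and two more applications give $\|P''\|_I\le256r^8$. By (a), Taylor's formula and (c),
$$\tfrac12\mathbb P(\mu\ge\rho+\varepsilon)\le nF(1/n)\le n|F(0)|+|F'(0)|+\frac{128r^8+1}n=O(r^8/n).\qquad∎$$

## 4. Supplement: random lifts

Let $H$ be a finite connected multigraph with more edges than vertices. Each edge gives two directed edges $e\ne\bar e$, and $\vec E$ is the set of directed edges. The non-backtracking matrix has $B_{ef}=1$ if $f$ starts where $e$ ends and $f\ne\bar e$, and $B_{ef}=0$ otherwise. Let $\rho_1\ge1$ be its spectral radius.

A random $n$-lift is given by uniform permutations $\sigma_e$ of $\{1,\dots,n\}$, independent except that $\sigma_{\bar e}=\sigma_e^{-1}$. Its non-backtracking matrix is
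$$B_n((e,i),(f,j))=B_{ef}\,\mathbf 1_{j=\sigma_e(i)}.$$
The functions of $(e,i)$ that do not depend on $i$ form a space invariant under $B_n$ and $B_n^*$, which act on it as $B$ and $B^*$. Let $W_n$ be its orthogonal complement. The *new eigenvalues* are those of $B_n|_{W_n}$.

**Theorem 3 (Bordenave [4]; for regular $H$, Friedman and Kohler [12]).** *For every $\varepsilon>0$, with probability $1-O(n^{-1/2})$ all new eigenvalues have modulus less than $\sqrt{\rho_1}+\varepsilon$.*

*Proof.* **Step 1: reduction to a symmetric matrix.** Regard $\vec E$ as the letters of a free group $\Gamma$, with $\bar e=e^{-1}$ and identity $o$. On $\ell^2(\vec E\times\Gamma)$ define
$$B_\infty((e,\gamma),(f,\gamma'))=B_{ef}\,\mathbf 1_{\gamma'=\gamma e}.$$
This is the non-backtracking operator of the lift with fibre $\Gamma$. That lift is a forest, because a non-backtracking walk spells a reduced word.

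We first show that $B_\infty$ has spectral radius at most $\sqrt{\rho_1}$. This is known [2], and the following argument is in the style of Haagerup [13]. Let $\tau>\rho_1$. By Gelfand's formula for $B$, there is $c$ such that each directed edge has at most $c\tau^t$ non-backtracking extensions by $t$ steps, either forwards or backwards.

Root each tree of the forest. A non-backtracking sequence of $\kappa+1$ edges consists of $s$ edges pointing towards the root, followed by $\kappa+1-s$ pointing away. Split $B_\infty^\kappa$ into $\kappa+2$ matrices according to $s$. The inward edges are determined by the first edge, and the outward edges by the last. So the $s$th matrix has row sums at most $c\tau^{\kappa+1-s}$ and column sums at most $c\tau^s$. Schur's test gives
$$\|B_\infty^\kappa\|\le c(\kappa+2)\tau^{(\kappa+1)/2}.$$

Put $\theta=\sqrt{\rho_1}+\varepsilon/2$. Fix $\kappa$ so large that $\|B_\infty^\kappa\|\le\theta^\kappa$ and $30^{1/(2\kappa)}\theta\le\sqrt{\rho_1}+\varepsilon$. For $m\in\{1,2,\dots,\infty\}$ let
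$$X_m=\theta^{-2\kappa}B_m^\kappa(B_m^*)^\kappa.$$
Then $\|X_\infty\|\le1$. Since degrees are bounded, all the $X_m$ have spectrum in $[0,10M]$ for some fixed integer $M\ge3$. A new eigenvalue $\lambda$ satisfies $|\lambda/\theta|^{2\kappa}\le\|X_n|_{W_n}\|$. So it suffices to bound $\mathbb P(\|X_n|_{W_n}\|\ge30)$.

**Step 2: return probabilities.** Let $w$ be a reduced word of length $k\ge1$, let $m\ge2k$, and put $x=1/m$. Starting from the point $1$, apply the permutations named by the letters of $w$, revealing their values as needed.

Suppose a new value of $\sigma_e$ is needed when $s<k$ of its values are known. Each visited point not yet in its image is hit with probability $x/(1-sx)$. There are at most $k$ such collisions, and $|x/(1-sx)|\le1/k$ for complex $|x|\le1/(2k)$. As in Lemma 2, the probability of ending at $1$ is therefore $\Phi_w(1/m)$, where $\Phi_w$ is analytic and bounded by $3^k$ on this disc, and $\Phi_w(0)=0$.

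A closed history with one collision again follows a stem, goes $j\ge1$ times around a cycle, and returns along the stem. These histories correspond bijectively to the ways of writing
$$w=uv^ju^{-1}\quad\text{without cancellation, with }v\ne o\text{ cyclically reduced}.\tag{2}$$
Each has weight $x+O(x^2)$, and exactly one has $j=1$. Thus $\Phi_w'(0)-1$ is the number of factorizations (2) with $j\ge2$, a formula that goes back to Nica [19]. Put $\Phi_o=1$.

Define $c_p(w)=\sum_eX_\infty^p((e,o),(e,w))\ge0$. It vanishes when $|w|>2\kappa p$. Expanding the matrix products gives, for $m\ge4\kappa p$,
$$\mathbb E\operatorname{tr}X_m^p=m\sum_wc_p(w)\Phi_w(1/m),\qquad\operatorname{tr}\big(X_m^p|_{W_m^\perp}\big)=\sum_wc_p(w)\le|\vec E|(10M)^p.\tag{3}$$

**Step 3: the first two terms.** We claim that
$$c_p(o)\le|\vec E|,\qquad\sum_wc_p(w)(\Phi_w'(0)-1)=O((p+1)^5).\tag{4}$$
The first bound follows from $\|X_\infty\|\le1$. For the second, it suffices to bound the sum of $c_p(uv^ju^{-1})$ over all triples as in (2) with $j\ge2$. We use the splitting argument of Friedman [10, Lemma 2.4], as does [8].

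Write $X_\infty^p=Z_1\cdots Z_N$, where $N=2\kappa p$ and each $Z_t$ is $B_\infty/\theta$ or $B_\infty^*/\theta$. Each factor has nonnegative entries, is invariant under left translation by $\Gamma$, and changes the $\Gamma$-coordinate by one letter.

A product of consecutive factors is a power of $X_\infty$ with at most $2\kappa$ extra factors on each side, so its norm is bounded by a constant. Hence, for $0\le s\le t\le N$, the functions
$$z_{s,t}(w)=\sum_{e,f}(Z_{s+1}\cdots Z_t)((e,o),(f,w))$$
have $\ell^2(\Gamma)$-norm at most a constant $C_0$, independent of $p,s,t$.

A path from $o$ to $uv^ju^{-1}$ in the Cayley tree of $\Gamma$ must visit $u$, $uv$, $uv^2$ and $uv^j$ in that order. Therefore
$$c_p(uv^ju^{-1})\le\sum_{0\le t_1\le\dots\le t_4\le N}z_{0,t_1}(u)\,z_{t_1,t_2}(v)\,z_{t_2,t_3}(v)\,z_{t_3,t_4}(v^{j-2})\,z_{t_4,N}(u^{-1}).$$
Bound the fourth factor by $C_0$. Then sum over $u$ and over $v$ by Cauchy–Schwarz, and over $j\le N$. The total is at most $C_0^5(N+1)^5$, which proves (4).

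**Step 4: extrapolation.** Let $g(y)=1-(1-y/(10M))^M$. It has the following properties:

* $0\le g\le1$ on $[0,10M]$;
* $g\ge1-\exp(-3)\ge\exp(-1/10)$ on $[30,10M]$;
* $|g|\le\exp(1/10)-1\le\exp(-2)$ on the complex unit disc.

Write $h=g^{\lceil\log n\rceil}=\sum_{p=0}^Kh_py^p$, where $K=O(\log n)$. Cauchy's estimate gives $|h_p|\le n^{-2}$. Define
$$F(x)=\frac1{|\vec E|}\sum_{p=0}^Kh_p\sum_wc_p(w)(\Phi_w(x)-x).$$
By Step 2, $F$ is analytic and bounded by $\exp(O(K))=n^{O(1)}$ on $|x|\le1/(4\kappa K)$. By (3), for $m\ge4\kappa K$,
$$F(1/m)=\frac{\mathbb E\operatorname{tr}h(X_m|_{W_m})}{m|\vec E|}\in[0,1].$$
By (4), $|F(0)|+|F'(0)|=O(K^6n^{-2})$. Lemma 1 with $\delta=1/10$ now gives $nF(1/n)=O(n^{-3/5})$. Since $h\ge(3n)^{-1/10}$ on $[30,10M]$,
$$\mathbb P(\|X_n|_{W_n}\|\ge30)\le(3n)^{1/10}\,|\vec E|\,nF(1/n)=O(n^{-1/2}).\qquad∎$$

**Further credit.** Expansions of expected traces in powers of $1/n$ for random regular graphs go back to Friedman [9]. Magee, Puder and van Handel [18] showed that the polynomial method can work with truncated expansions in place of exact rational functions. The linear algebra in Lemma 1 is that of classical Richardson extrapolation.

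## References

1. N. Alon, *Eigenvalues and expanders*, Combinatorica 6 (1986).
2. O. Angel, J. Friedman, S. Hoory, *The non-backtracking spectrum of the universal cover of a graph*, Trans. Amer. Math. Soc. 367 (2015).
3. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980).
4. C. Bordenave, *A new proof of Friedman's second eigenvalue theorem and its extension to random lifts*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
5. C. Bordenave, B. Collins, *Eigenvalues of random lifts and polynomials of random permutation matrices*, Ann. of Math. 190 (2019).
6. L. Bowen, *Strong convergence of the degree regular block model by the polynomial method*, arXiv:2612.17118.
7. A. Broder, E. Shamir, *On the second eigenvalue of random regular graphs*, FOCS 1987.
8. C.-F. Chen, J. Garza-Vargas, J. A. Tropp, R. van Handel, *A new approach to strong convergence*, Ann. of Math. (2026); arXiv:2405.16026.
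9. J. Friedman, *On the second eigenvalue and random walks in random $d$-regular graphs*, Combinatorica 11 (1991).
10. J. Friedman, *Relative expanders or weakly relatively Ramanujan graphs*, Duke Math. J. 118 (2003).
11. J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008), no. 910.
12. J. Friedman, D.-E. Kohler, *The relativized second eigenvalue conjecture of Alon*, preprint (2014).
13. U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979).
14. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
15. J. Huang, T. McKenzie, H.-T. Yau, *Ramanujan property and edge universality of random regular graphs*, arXiv:2412.20263.
16. J. Huang, H.-T. Yau, *Spectrum of random $d$-regular graphs up to the edge*, Comm. Pure Appl. Math. 77 (2024).
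17. H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).
18. M. Magee, D. Puder, R. van Handel, *Strong convergence of uniformly random permutation representations of surface groups*, preprint (2025).
19. A. Nica, *On the number of cycles of given length of a free word in several random permutations*, Random Structures Algorithms 5 (1994).
20. R. van Handel, *The strong convergence phenomenon*, arXiv:2507.00346.
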